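\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Nearly perfect 1-factorisations of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 1-factorisation is perfect if any two of its matchings form a Hamilton cycle. The bipartite version of a conjecture of Kotzig states that $K_{n,n}$ has a perfect 1-factorisation for every odd $n$, but the published constructions cover only a set of orders of density zero. We show that the conjecture holds up to a bounded number of cycles. For every $n$, the graph $K_{n,n}$ has a 1-factorisation in which any two matchings form at most eight cycles, and at most four if $n$ is odd. Moreover, one fixed set of that many vertices meets all of these cycles.
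\end{abstract}

\section{Introduction}\label{sec:intro}

The problem of decomposing a graph into Hamilton cycles goes back to Walecki, who solved it for complete graphs of odd order. It is now well understood for many dense hosts. K\"uhn and Osthus \cite{KO} decomposed every large regular robust outexpander of linear degree, and thereby proved Kelly's conjecture for large tournaments. Di Braccio, Lada, Patel, Pehova and Skokan \cite{DLPPS} obtained approximate decompositions of regular tripartite tournaments, which need not be expanders.

Far less is known about a stronger requirement introduced by Kotzig. A \emph{1-factorisation} of a graph is a partition of its edges into perfect matchings. It is \emph{perfect} if the union of any two of the matchings is a Hamilton cycle. In a graph of even degree, this says that \emph{every} way of pairing up the matchings gives a Hamilton decomposition. Kotzig \cite{Kotzig} conjectured in 1963 that $K_n$ has a perfect 1-factorisation for every even $n\ge4$. This is known when $n-1$ is prime \cite{Kotzig}, when $n/2$ is prime \cite{Anderson}, and for sporadic further orders.

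In this paper we consider the bipartite form of the problem. A perfect 1-factorisation of $K_{n+1}$ yields one of $K_{n,n}$, so Kotzig's conjecture predicts that $K_{n,n}$ has a perfect 1-factorisation for every odd $n$. Equivalently, there should be a row-Hamiltonian Latin square of every odd order (see \cite{Wanless,AW}). The orders $p$ and $2p-1$, with $p$ prime, come from complete graphs. Bryant, Maenhaut and Wanless \cite{BMW} added the orders $p^2$. For even $n\ge4$ there is a parity obstruction (Fact~\ref{fact:parity}).

It is natural to look for approximate statements which hold for all orders. Cheng and Sgueglia \cite{CS} recently found a 1-factorisation of $K_n$ in which $(1-o(1))n$ of the matchings are pairwise Hamiltonian. Their construction starts from a prime close to $n$, and it gives no information about the remaining matchings. We instead control every pair of matchings, and allow a bounded number of cycles in place of one. Our main result is the following.

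\begin{theorem}\label{thm:main}
For every $n$, the graph $K_{n,n}$ has a 1-factorisation in which the union of any two matchings consists of at most $8$ cycles, and of at most $4$ cycles if $n$ is odd.
\end{theorem}

In other words, there is a Latin square of every order in which the permutation between any two rows has at most eight cycles. By Fact~\ref{fact:parity}, the bound for even $n$ cannot be lowered below $2$. We derive Theorem~\ref{thm:main} from a stronger statement, in which the same few vertices account for all pairs at once.

\begin{theorem}\label{thm:feedback}
Let $n\ge7$, and let $\tau=1$ if $n$ is odd and $\tau=2$ if $n$ is even. Then $K_{n,n}$ has a 1-factorisation and a set $S$ of $4\tau$ vertices such that every cycle contained in the union of two of the matchings meets $S$.
\end{theorem}

These results fall short of the conjecture itself, and they say nothing about $K_n$. We explain what is missing in Section~\ref{sec:conclusion}.

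The opposite extreme, where all two-coloured cycles are required to be short, is a problem of H\"aggkvist (see Dukes and Ling \cite{DL}). The close link between perfect 1-factorisations and edge-colourings without two-coloured cycles is well known (see \cite{ASZ,VSM}). It is usually applied by deleting vertices from a perfect 1-factorisation. We use it in the other direction.

\paragraph{Proof Outline.} In the cyclic 1-factorisation of $K_{n,n}$, two matchings differ by a rotation of $\Z_n$ through some $d$, and their union has $\gcd(d,n)$ cycles. The reason is that one lap around $\Z_n$ changes the residue modulo $d$ by $n$. We arrange instead that each lap consists of two parts of almost equal length which are traversed in opposite directions. Their contributions nearly cancel, and a lap changes the residue by only $\pm\tau$, whatever $d$ and $n$ are. An alternating path therefore moves steadily to one end of an interval, where it meets $S$. This gives a colouring of $K_{n,n}-S$ with no two-coloured cycle, which we complete using a theorem of Ryser. The edges at the vertices $q_j$ below are coloured by sliding a window around a cycle, as are the edges at the central vertices in \cite{CS}. Cancellation takes over the role that primality plays there.

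\paragraph{Organization.} Section~\ref{sec:prelim} contains notation and two standard tools. In Section~\ref{sec:colouring} we define the colouring and show that it has no two-coloured cycle. We deduce both theorems in Section~\ref{sec:proof}, and close with some open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For integers $a$ and $b$, we write $[a,b)$ for the set of integers $x$ with $a\le x<b$, and $(a,b)$ for the set of those with $a<x<b$. We write $a\bmod n$ for the representative of $a$ in $[0,n)$. An edge-colouring is \emph{proper} if edges sharing a vertex receive different colours. We identify 1-factorisations of $K_{n,n}$ with proper edge-colourings using $n$ colours.

\subsection{Latin squares}

We will use Ryser's theorem on completing Latin rectangles, stated here in terms of colourings.

\begin{theorem}[Ryser \cite{Ryser}]\label{thm:ryser}
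Let $a,b\le n$. A proper edge-colouring of $K_{a,b}$ with colours from a set of size $n$ extends to a proper edge-colouring of $K_{n,n}$ with the same colours if and only if each of the $n$ colours appears on at least $a+b-n$ edges.
\end{theorem}

The following standard observation is needed only to judge how sharp Theorem~\ref{thm:main} is.

\begin{fact}\label{fact:parity}
If $n\ge4$ is even, then every 1-factorisation of $K_{n,n}$ has two matchings whose union consists of at least two cycles.
\end{fact}

\begin{proof}
View the matchings as permutations of an $n$-set. Among any three of them there are two, say $\pi$ and $\sigma$, of the same sign. Then $\sigma^{-1}\pi$ is an even permutation, so it is not an $n$-cycle.
\end{proof}

\section{The colouring}\label{sec:colouring}

Throughout this section, $n\ge7$ and $\tau\in\{1,2\}$ are as in Theorem~\ref{thm:feedback}. We define $m$ by
\[
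n=2m+\tau .
\]
Note that $m>\tau$.

\subsection{Definition and basic properties}

Let
\[
X=[0,n-2\tau),\qquad P=\{p_y: y\in\Z_m\},\qquad Q=\{q_j: j\in[m+\tau,n-\tau)\}.
\]
Then $|Q|=m-\tau$, and so $|X|=|P\cup Q|=n-2\tau$. Let $H$ be the complete bipartite graph with classes $X$ and $P\cup Q$.

\begin{defn}\label{def:colouring}
The \emph{label} of an edge $xq_j$ is $j$, and the \emph{label} of an edge $xp_y$ is $(2x-y)\bmod m$. An edge at $x\in X$ with label $j$ receives the colour $x-j\in\Z_n$. We call this colouring $\chi$.
\end{defn}

For example, when $n=7$ the colouring is as follows.
\[
\begin{array}{c|ccc|cc}
 &p_0&p_1&p_2&q_4&q_5\\ \hline
0&0&5&6&3&2\\
1&6&0&1&4&3\\
2&1&2&0&5&4\\
3&3&1&2&6&5\\
4&2&3&4&0&6
\end{array}
\]

It is convenient to describe $X$ from the point of view of one colour. Fix an integer $c$. We say that an integer $u$ is \emph{live} if $(c+u)\bmod n\in X$, and in this case we denote that vertex by $x(u)$. All other integers are \emph{dead}. The dead integers form \emph{blocks} of $2\tau$ consecutive integers, repeating with period $n$. Each vertex of $X$ equals $x(u)$ for exactly one $u\in[0,n)$, which we call its \emph{offset}.

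For live $u$, define
\[
r(u)=c+u-2\tau\left\lfloor\frac{c+u}{n}\right\rfloor .
\]
This function numbers the live integers consecutively, so it is strictly increasing. If $u<v<u+n$ are live, then
\begin{equation}\label{eq:rank}
r(v)-r(u)=v-u-2\tau\,\eps(u,v),
\end{equation}
where $\eps(u,v)=1$ if $(u,v)$ contains a dead block, and $\eps(u,v)=0$ otherwise. In particular, $0<r(v)-r(u)\le v-u$.

\begin{lemma}\label{lem:edges}
Let $u$ be live, let $d\in\Z$, and put $j=(u-d)\bmod n$. Then $x(u)$ has at most one edge of colour $c+d$. It has one precisely when $j\in[0,m)\cup[m+\tau,n-\tau)$. Moreover,
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:q} if $j\in[m+\tau,n-\tau)$, then this edge goes to $q_j$, and
\item\label{it:p} if $u-d\in[0,m)$, then this edge goes to $p_y$, where $y\equiv r(u)+c+d\pmod m$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each vertex of $X$, every label in $[0,m)\cup[m+\tau,n-\tau)$ occurs exactly once, and no other label occurs. An edge at $x(u)$ has colour $c+d$ if and only if its label is $j$. This gives everything except \ref{it:p}.

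For \ref{it:p}, let $h=\lfloor(c+u)/n\rfloor$, so that $x(u)=c+u-nh$. Since $2n\equiv2\tau\pmod m$, we have
\[
y\equiv 2x(u)-(u-d)\equiv 2c+u+d-2\tau h=r(u)+c+d\pmod m. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:proper}
The colouring $\chi$ is proper, and each colour in $\Z_n$ appears on at least $n-4\tau$ edges.
\end{lemma}

\begin{proof}
Consider a colour $c$, and apply Lemma~\ref{lem:edges} with $d=0$. Each vertex of $X$ has at most one edge of colour $c$, and different offsets in $[m+\tau,n-\tau)$ are joined to different vertices of $Q$. If $u<v$ are live offsets in $[0,m)$, then $0<r(v)-r(u)<m$, so they are joined to different vertices of $P$. Hence the edges of colour $c$ form a matching.

The set $[0,m)\cup[m+\tau,n-\tau)$ has $n-2\tau$ elements. At most $2\tau$ of them are dead, and each live one gives an edge of colour $c$.
\end{proof}

\subsection{Two-coloured cycles}

We now come to the main step of the proof.

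\begin{lemma}\label{lem:acyclic}
No cycle of $H$ receives only two colours under $\chi$.
\end{lemma}

\begin{proof}
Suppose that $C$ is such a cycle. By exchanging its two colours if necessary, we may write them as $c$ and $c+d$ with $1\le d\le n/2$. Thus $d\le m+\tau-1$. We take all offsets with respect to $c$.

Traverse $C$ so that it leaves $X$ along edges of colour $c$ and returns along edges of colour $c+d$. A passage from one vertex of $X$ to the next is a \emph{$P$-step} or a \emph{$Q$-step}, according to where its middle vertex lies. By Lemma~\ref{lem:edges}, every vertex of $X$ on $C$ has its offset in $[0,m)$ or in $[m+\tau,n-\tau)$. In the first case it starts a $P$-step, and in the second it starts a $Q$-step. The same lemma describes the two kinds of step.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A $Q$-step from offset $u$ ends at offset $(u+d)\bmod n$. If $u+d<n$, then the offset increases, and the next step is again a $Q$-step. Otherwise the new offset $u+d-n$ lies in $[0,d-\tau)\subseteq[0,m)$, and the next step is a $P$-step. In this case the new offset is also at least $m+\tau+d-n=d-m$.
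\item\label{S2} A $P$-step from offset $u$ ends at an offset $u'\in[d,d+m)\subseteq[0,n)$. Both of its edges meet the same vertex of $P$, so $r(u)+c\equiv r(u')+c+d\pmod m$. Hence
\[
r(u')-r(u)=\kappa m-d
\]
for some integer $\kappa$, which we call the \emph{winding} of the step.
\end{enumerate}

\begin{claim}\label{clm:inner}
A $P$-step between two offsets in $[d,m)$ has winding $0$, and so it decreases the offset.
\end{claim}

\begin{proof}[Proof of claim]
We have $|\kappa m-d|<m-d$. Thus $-m<2d-m<\kappa m<m$, which forces $\kappa=0$. Since $r$ is increasing, the offset decreases.
\end{proof}

If all steps of $C$ were $Q$-steps, the offset would always increase, by \ref{S1}. If all were $P$-steps, then all offsets would lie in $[d,m)$ by \ref{S2}, and the offset would always decrease, by Claim~\ref{clm:inner}. Hence both kinds of step occur.

We may therefore split $C$ into \emph{laps} $1,\dots,\ell$, indexed cyclically. Each lap is a maximal run of $P$-steps followed by a maximal run of $Q$-steps. Let $u_i$ and $v_i$ be the offsets at the start and at the end of the run of $P$-steps in lap $i$. The vertex with offset $u_i$ ends a $Q$-step, while the vertex with offset $v_i$ ends a $P$-step and starts a $Q$-step. So \ref{S1} and \ref{S2} give
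\begin{equation}\label{eq:ranges}
u_i\in[0,d-\tau)\qquad\text{and}\qquad v_i\in[m+\tau,m+d),
\end{equation}
as well as
\begin{equation}\label{eq:extra}
u_i\ge d-m\qquad\text{and}\qquad v_i<n-\tau=2m.
\end{equation}

\begin{claim}\label{clm:winding}
In each lap, the windings of the $P$-steps sum to $2$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose first that lap $i$ has a single $P$-step, of winding $\kappa$. By \eqref{eq:rank} and \eqref{eq:ranges},
\[
\kappa m-d\ \ge\ v_i-u_i-2\tau\ \ge\ (m+\tau)-(d-\tau-1)-2\tau\ =\ m-d+1 .
\]
By \eqref{eq:rank} and \eqref{eq:extra},
\[
\kappa m-d\ \le\ v_i-u_i\ \le\ (2m-1)-(d-m)\ =\ 3m-d-1 .
\]
Hence $m<\kappa m<3m$, and so $\kappa=2$.

Now suppose that the lap has at least two $P$-steps. All intermediate offsets of the run lie in $[d,m)$, so $d<m$. By Claim~\ref{clm:inner}, every step other than the first and the last has winding $0$. The first step goes from $[0,d)$ to $[d,m)$, and the last goes from $[d,m)$ to $[m,m+d)$. Each of these two steps increases the offset by less than $m$. Its winding therefore satisfies $0<\kappa m-d<m$, which forces $\kappa=1$.
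\end{proof}

Put $\eps_i=\eps(u_i,v_i)$ and $s_i=2\eps_i-1\in\{-1,1\}$. The next claim is the cancellation described in the introduction.

\begin{claim}\label{clm:drift}
For every $i$, we have $u_{i+1}=u_i+\tau s_i$ and $v_{i+1}=v_i+\tau s_{i+1}$.
\end{claim}

\begin{proof}[Proof of claim]
Summing \ref{S2} over the $P$-steps of lap $i$ and using Claim~\ref{clm:winding}, we get $r(v_i)-r(u_i)\equiv2m\pmod d$. By \eqref{eq:rank}, this means that
\[
v_i\equiv u_i+2m+2\tau\eps_i\pmod d .
\]
Summing \ref{S1} over the $Q$-steps of the same lap, we get
\[
u_{i+1}\equiv v_i-n\pmod d .
\]
Since $2m-n=-\tau$, these two congruences combine to give
\[
u_{i+1}\equiv u_i+\tau s_i\pmod d
\qquad\text{and}\qquad
v_{i+1}\equiv v_i+\tau s_{i+1}\pmod d .
\]
By \eqref{eq:ranges}, both $|u_{i+1}-u_i|$ and $|v_{i+1}-v_i|$ are less than $d-\tau$. So the two sides of each congruence differ by less than $d$, and hence they are equal.
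\end{proof}

Going once around $C$, Claim~\ref{clm:drift} gives $s_1+\dots+s_\ell=0$. Both signs therefore occur, and so there is an index $i$ with $s_i=1$ and $s_{i+1}=-1$. For this index,
\[
u_{i+1}=u_i+\tau\qquad\text{and}\qquad v_{i+1}=v_i-\tau .
\]
As $\eps_i=1$, the interval $(u_i,v_i)$ contains a dead block $B$. As $\eps_{i+1}=0$, the interval $(u_{i+1},v_{i+1})$ does not contain $B$. Since $u_{i+1}$ and $v_{i+1}$ are live, $B$ must lie in $(u_i,u_{i+1})$ or in $(v_{i+1},v_i)$. Each of these intervals has only $\tau-1$ elements, whereas $|B|=2\tau$. This contradiction proves the lemma.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:feedback}}\label{sec:proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:feedback}]
Add $2\tau$ new vertices to each class of $H$ to form $K_{n,n}$, and let $S$ be the set of the $4\tau$ new vertices. By Lemma~\ref{lem:proper}, the colouring $\chi$ is proper, and each of its $n$ colours appears on at least
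\[
n-4\tau=2(n-2\tau)-n
\]
edges. By Theorem~\ref{thm:ryser}, it extends to a proper edge-colouring of $K_{n,n}$ with $n$ colours, that is, to a 1-factorisation. A two-coloured cycle avoiding $S$ would lie in $H$, contradicting Lemma~\ref{lem:acyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The union of two matchings of a 1-factorisation consists of vertex-disjoint cycles of length at least $4$. If $n\le6$, there are at most $3$ of these, so any 1-factorisation will do. If $n\ge7$, take the 1-factorisation from Theorem~\ref{thm:feedback}. Each of the cycles contains a vertex of $S$, so there are at most $4\tau$ of them.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The bipartite conjecture asks for the constant $4$ in Theorem~\ref{thm:main} to be replaced by $1$. Our argument gives no control over how the two-coloured paths of $H$ are joined up through $S$. Fact~\ref{fact:parity} suggests the following companion problem for even orders.

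\begin{question}
Does $K_{n,n}$ have, for every even $n$, a 1-factorisation in which any two matchings form at most two cycles?
\end{question}

Our construction treats the two vertex classes differently, so it does not give a symmetric Latin square. We were unable to obtain the corresponding result for complete graphs.

\begin{question}
Is there a constant $C$ such that, for every even $n$, the graph $K_n$ has a 1-factorisation in which any two matchings form at most $C$ cycles?
\end{question}

\end{document}
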